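\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\her}[1]{#1^{\downarrow}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\gdelta}{\mathbf{G}_\delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Forcing, hereditary trees and families of closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sabok's theorem that the forcing
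  associated with a $\sigma$-ideal generated by closed sets is
  equivalent to a forcing with trees which has fusion. Our trees are
  closed under taking subsequences. The $n$-th fusion ordering is
  inclusion with the $n$-th level fixed, and the limit of a fusion
  sequence is its intersection. The proof uses neither games nor the
  Solecki dichotomy.
\end{abstract}

\subjclass[2020]{03E15, 03E40, 54H05}

\keywords{idealized forcing, Axiom A, $\sigma$-ideals, trees}

\maketitle

\section{Introduction}

A $\sigma$-ideal $\I$ on a Polish space $X$ gives rise to the forcing
$\P_\I$ of Borel sets not in $\I$, ordered by inclusion. The Cohen,
Sacks and Miller forcings all have this form, with $\I$ generated by
closed sets. The basic result about such $\sigma$-ideals is the
following.

\begin{theorem}[{Zapletal, \cite[Theorem 4.1.2]{Zpl:FI}}]
  For every $\sigma$-ideal $\I$ generated by closed subsets of a
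  Polish space, $\P_\I$ is proper and has continuous reading of names.
\end{theorem}

For the Sacks and the Miller forcing one usually obtains properness
by fusion of trees. Sabok showed that trees and fusion are always
available.

\begin{theorem}[{Sabok, \cite[Theorem 1.2]{Sabok}}]\label{main}
  For every $\sigma$-ideal $\I$ generated by closed subsets of a
  Polish space, $\P_\I$ is equivalent to a forcing with trees which
  has the fusion property (Axiom A).
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem
\ref{main}. As in \cite{Sabok}, no definability of $\I$ is assumed,
each tree projects to an analytic subset of $X$, and the forcing is
ordered by inclusion of these projections. The results of
\cite{Sabok} on definable $\sigma$-ideals and their products are not
considered here.

\medskip

A condition in \cite{Sabok} consists of an alphabet, a tree over it,
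and a winning strategy in an unfolded game played on that tree. The
fusion orderings preserve certain fronts in the strategy. Each step
of a fusion enlarges the alphabet and passes to relativized games,
and at the limit a new game and a new strategy are assembled. The
equivalence with $\P_\I$ then comes from the following dichotomy.

\begin{theorem}[{Solecki, \cite[Theorem 1]{Solecki}}]\label{solecki}
  Let $\I$ be a $\sigma$-ideal generated by closed subsets of a
  Polish space. Every analytic set not in $\I$ has a $\gdelta$ subset
  not in $\I$.
\end{theorem}

Our conditions are subtrees of one fixed countable tree, whose nodes
are decreasing sequences of basic open sets. The main point is to
require that they be \textit{hereditary}, i.e. closed under taking
subsequences. Such a tree already has enough room to unfold any
analytic subset of its projection. Hence conditions can always be
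strengthened by passing to subtrees, and fusion is just intersection.
We do not use Theorem \ref{solecki} either. Only its version with
``Borel'' in place of ``$\gdelta$'' is relevant, and this comes out
of the proof.

\medskip

Two other approaches should be mentioned. As pointed out in
\cite{Sabok}, equivalence with some Axiom A forcing follows from
${<}\,\omega_1$-properness of $\P_\I$ and a theorem of Ishiu
\cite{Ishiu}, but this gives no tree representation. Sabok and
Zapletal \cite{SabZpl} represent $\P_\I$, under additional
assumptions, by Miller-like trees of basic open sets ordered by
inclusion. Their notion of splitting and the game of \cite{Sabok} are
the closest predecessors of the splitting condition in Definition
\ref{def:splitting}.

Two of our three lemmas adapt known arguments. The construction in
Lemma \ref{subtree} is of the kind used for analytic gaps by
Todor\v{c}evi\'c \cite{Todorcevic}; a version for $\sigma$-ideals on
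$\cantor$ generated by closed sets is given by Guzm\'an Gonz\'alez
and Navarro-Castillo \cite[Proposition 12]{GuzNav}. Lemma \ref{borel}
follows the proof of the Szpilrajn-Marczewski theorem on the Souslin
operation \cite[Theorem 29.13]{Kechris}. Both lemmas are proved in
full below.

\section{Notation}

Throughout, $X$ is a Polish space with a fixed complete metric and
$\I$ is a $\sigma$-ideal on $X$ with $X\notin\I$. We assume that $\I$
is \textit{generated by closed sets}, i.e. each member of $\I$ is
covered by countably many closed members of $\I$. Sets outside $\I$
are called \textit{$\I$-positive}. By $\Q_\I$ we denote the forcing
with $\I$-positive analytic sets, ordered by inclusion.

We identify subsets of $\omega$ with their increasing enumerations,
but $\subseteq$ always means inclusion of sets. The notation
$t\cat s$ stands for $t\cup s$ and presupposes that all elements of
$t$ are less than all elements of $s$. We write $t\cat k$ for
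$t\cat\{k\}$.

A \textit{tree} is a nonempty family $T$ of finite subsets of
$\omega$ closed under initial segments. Its nodes of size $n$ form
the level $\Lev_n(T)$. By $\lim T$ we denote the set of infinite
$a\subseteq\omega$ whose finite initial segments are all in $T$. This
is a closed subspace of $\baire$, with a base consisting of the sets
$$[t]_T=\{a\in\lim T: t\mbox{ is an initial segment of }a\},
\qquad t\in T.$$
A tree $T$ is \textit{hereditary} if $s\subseteq t\in T$ implies
$s\in T$. The least hereditary tree containing $T$ is
$\her{T}=\{s:\exists t\in T\ s\subseteq t\}$.

A forcing, i.e. a set with a preorder $\leq$, has the \textit{fusion
  property}, or satisfies \textit{Axiom A}, if there are partial
orders $\leq_n$ on it, for $n<\omega$, such that
\begin{itemize}
\item[(A1)] $q\leq_0 p$ implies $q\leq p$, and $q\leq_{n+1}p$ implies
  $q\leq_n p$,
\item[(A2)] for each $p$, $n$ and each maximal antichain $D$ there is
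  $q\leq_n p$ such that a countable subset of $D$ is predense below
  $q$,
\item[(A3)] if $p_{n+1}\leq_n p_n$ for all $n$, then there is $q$
  with $q\leq_n p_n$ for all $n$.
\end{itemize}
Equivalently, (A2) says that any name for an ordinal is forced into a
countable ground model set by some $q\leq_n p$.

\section{Hereditary trees}\label{sec:trees}

Let $\langle U_k:k<\omega\rangle$ list a base of nonempty open
subsets of $X$, each of them infinitely many times. Call a finite or
infinite set $\{k_0<k_1<\ldots\}\subseteq\omega$ a \textit{chain} if
$$\cl{U_{k_{i+1}}}\subseteq U_{k_i}\quad\mbox{and}\quad
\diam(U_{k_i})\leq 2^{-i}$$
whenever these indices exist. Subsets of chains are chains, so the
finite chains form a hereditary tree $C$. For $a\in\lim C$ let
$\pi(a)$ be the unique point of $\bigcap_{k\in a}U_k$. The map
$\pi:\lim C\rightarrow X$ is a continuous surjection, and for
$a,b\in\lim C$
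\begin{equation}
  a\subseteq b\quad\Rightarrow\quad\pi(a)=\pi(b).\tag{$*$}
\end{equation}
For a tree $T\subseteq C$ we write $\proj[T]$ for the analytic set
$\pi[\lim T]$.

\begin{definition}\label{def:splitting}
  A tree $T\subseteq C$ is \textit{$\I$-splitting} if for each
  $t\in T$ and each closed $F\in\I$ there is $k$ such that
  $$t\cat k\in T\quad\mbox{and}\quad U_k\cap F=\emptyset.$$
  We denote by $\T_\I$ the set of all hereditary $\I$-splitting
  trees.
\end{definition}

Taking $F=\emptyset$, we see that an $\I$-splitting tree has no
terminal nodes. The first lemma says that making such a tree
hereditary costs nothing.

\begin{lemma}\label{closure}
  If $R$ is $\I$-splitting, then $\her{R}\in\T_\I$ and
  $\proj[\her{R}]=\proj[R]$.
\end{lemma}

\begin{proof}
  If $s\subseteq t$ and $t\cat k\in R$, then $s\cat k\in\her{R}$.
  Hence $\her{R}$ is $\I$-splitting.

  Let $a\in\lim\her{R}$. For each $n$ choose $t_n\in R$ with
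  $a\cap n\subseteq t_n$. By compactness of $\cantor$, a subsequence
  of $\langle t_n:n<\omega\rangle$ converges to some
  $b\subseteq\omega$, in the sense of characteristic functions. Then
  $a\subseteq b$, so $b$ is infinite. Each $b\cap m$ equals
  $t_n\cap m$ for some $n$, so $b\in\lim R$. By $(*)$ we get
  $\pi(a)=\pi(b)\in\proj[R]$. The other inclusion is trivial.
\end{proof}

\begin{lemma}\label{subtree}
  Let $T\subseteq C$ be a hereditary tree and let
  $A\subseteq\proj[T]$ be an $\I$-positive analytic set. There is
  $S\in\T_\I$ such that $S\subseteq T$ and $\proj[S]\subseteq A$.
\end{lemma}

\begin{proof}
  The set $\lim T\cap\pi^{-1}[A]$ is analytic, so it is the range of
  a continuous map $g$ defined on a Polish space $Y$. Put
  $f=\pi\circ g$, so that $f[Y]=A$. Let $W$ be the union of all open
  $V\subseteq Y$ with $f[V]\in\I$. Since $Y$ is second countable,
  $f[W]\in\I$. Replacing $Y$ with its nonempty closed subset
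  $Y\setminus W$, we may assume that $f[V]$ is an $\I$-positive
  subset of $A$ for each nonempty open $V\subseteq Y$. Fix a complete
  metric on $Y$.

  We define a tree $R$ and nonempty open sets $V_t\subseteq Y$, for
  $t\in R$, starting with $V_\emptyset=Y$. Given $t\in R$ and $k$
  greater than all elements of $t$, put $t\cat k$ into $R$ if and
  only if the open set
  $$\{y\in V_t: k\in g(y)\}$$
  is nonempty. In that case let $V_{t\cat k}$ be a nonempty open set
  of diameter at most $2^{-k}$ whose closure is contained in the
  displayed set. By induction, $t\subseteq g(y)$ for all $y\in V_t$.
  Since $g(y)\in\lim T$ and $T$ is hereditary, it follows that
  $R\subseteq T$.

  To see that $R$ is $\I$-splitting, let $t\in R$ and let $F\in\I$ be
  closed. As $f[V_t]\notin\I$, there is $y\in V_t$ with
  $f(y)\notin F$. The sets $U_k$, for $k\in g(y)$, shrink to the
  point $f(y)$. So for all large enough $k\in g(y)$ we have both
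  $U_k\cap F=\emptyset$ and $t\cat k\in R$.

  If $a\in\lim R$, then by completeness there is
  $y\in\bigcap_{n<\omega}V_{a\cap n}$. We have $a\subseteq g(y)$, so
  $\pi(a)=f(y)\in A$ by $(*)$. Thus $\proj[R]\subseteq A$. By Lemma
  \ref{closure}, the tree $S=\her{R}\subseteq T$ is as required.
\end{proof}

\begin{lemma}\label{borel}
  If $T\in\T_\I$, then $\proj[T]$ contains an $\I$-positive Borel
  set.
\end{lemma}

\begin{proof}
  Let $\J$ be the $\sigma$-ideal of those $E\subseteq X$ for which
  $\lim T\cap\pi^{-1}[E]$ is meager in $\lim T$. By Definition
  \ref{def:splitting}, the preimage of a closed set in $\I$ is
  nowhere dense in $\lim T$, so $\I\subseteq\J$. By the Baire
  category theorem, $\proj[T]\notin\J$.

  Any disjoint family of $\J$-positive Borel sets is countable,
  because their preimages are disjoint nonmeager Borel subsets of
  $\lim T$. Hence each $A\subseteq X$ has a \textit{hull}, i.e. a
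  Borel set $H\supseteq A$ such that all Borel subsets of
  $H\setminus A$ are in $\J$. Indeed, remove from $X$ the union of a
  maximal disjoint family of $\J$-positive Borel sets missing $A$.

  For $t\in T$ let $H_t$ be a hull of $A_t=\pi\big[[t]_T\big]$. Since
  $A_t\subseteq U_k$ for $k\in t$, we may assume that
  $H_t\subseteq U_k$ for $k\in t$. The Borel set
  $$E_t=H_t\setminus\bigcup\{H_{t\cat k}: t\cat k\in T\}$$
  is disjoint from $A_t=\bigcup\{A_{t\cat k}:t\cat k\in T\}$, so
  $E_t\in\J$. As $H_\emptyset\supseteq\proj[T]$, the Borel set
  $B=H_\emptyset\setminus\bigcup_{t\in T}E_t$ is $\J$-positive, and
  hence $\I$-positive.

  Let $x\in B$. Whenever $x\in H_t$, there is $t\cat k\in T$ with
  $x\in H_{t\cat k}$. Starting from $t=\emptyset$, we obtain
  $a\in\lim T$ such that $x\in U_k$ for all $k\in a$. Thus
  $x=\pi(a)$, which shows that $B\subseteq\proj[T]$.
\end{proof}

\section{Fusion in the forcing $\T_\I$}\label{sec:fusion}

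We can now argue as for the classical tree forcings. To obtain (A2),
we shrink a tree separately above each node of its $n$-th level and
then close the result under subsets. To obtain (A3), we intersect.

\begin{proof}[Proof of Theorem \ref{main}]
  For $S,T\in\T_\I$ and $n<\omega$ put
  \begin{align*}
    S\leq T &\quad\mbox{iff}\quad \proj[S]\subseteq\proj[T],\\
    S\leq_n T &\quad\mbox{iff}\quad S\subseteq T\ \mbox{ and }\
    \Lev_n(S)=\Lev_n(T).
  \end{align*}

  By Lemma \ref{borel}, the map $T\mapsto\proj[T]$ takes $\T_\I$ into
  $\Q_\I$. Its range is dense, by Lemma \ref{subtree} applied to the
  tree $C$. It follows that $S$ and $T$ are compatible if and only if
  $\proj[S]\cap\proj[T]\notin\I$, and that the map is a dense
  embedding. Each set in its range contains an element of $\P_\I$ by
  Lemma \ref{borel}, so $\P_\I$ is dense in $\Q_\I$ as well. Hence
  $\T_\I$ and $\P_\I$ are equivalent.

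  Our trees have no terminal nodes, so the $n$-th level determines
  all the lower ones. This gives (A1). We check the two remaining
  properties.

  \medskip

  \textbf{1.} For (A2), fix $T\in\T_\I$, $n<\omega$ and a maximal
  antichain $D\subseteq\T_\I$. For each $t\in\Lev_n(T)$ the tree
  $$T/t=\{s: t\cat s\in T\}$$
  is hereditary and $\I$-splitting, because $T$ is. Choose $P_t\in D$
  compatible with $T/t$. Lemma \ref{subtree}, applied to $T/t$ and
  the set $\proj[T/t]\cap\proj[P_t]$, gives $S_t\in\T_\I$ with
  $S_t\subseteq T/t$ and $\proj[S_t]\subseteq\proj[P_t]$. Let
  $$R=\bigcup_{m<n}\Lev_m(T)\ \cup\
  \{t\cat s: t\in\Lev_n(T),\ s\in S_t\}.$$
  This is a subtree of $T$ containing $\Lev_n(T)$. It is
  $\I$-splitting: the nodes below level $n$ keep all their immediate
  successors, and $t\cat s\cat k\in R$ whenever $s\cat k\in S_t$.

  Put $S=\her{R}$. Then $S\in\T_\I$ by Lemma \ref{closure}, and
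  $R\subseteq S\subseteq T$ since $T$ is hereditary. Therefore
  $S\leq_n T$. Each element of $\lim R$ has the form $t\cat a$ with
  $t\in\Lev_n(T)$ and $a\in\lim S_t$, so Lemma \ref{closure} and
  $(*)$ yield
  $$\proj[S]=\proj[R]\subseteq\bigcup_{t\in\Lev_n(T)}\proj[P_t].$$
  This union is countable. Hence for each $S'\leq S$ there is $t$
  with $\proj[S']\cap\proj[P_t]\notin\I$. In other words,
  $\{P_t:t\in\Lev_n(T)\}$ is predense below $S$.

  \medskip

  \textbf{2.} For (A3), suppose that $T_{n+1}\leq_n T_n$ for all $n$
  and let $T=\bigcap_{n<\omega}T_n$. This is a hereditary tree, and
  $\Lev_n(T)=\Lev_n(T_n)$ for each $n$ by (A1). In particular, a node
  in $\Lev_n(T)$ has the same immediate successors in $T$ as in
  $T_{n+1}$, so $T$ is $\I$-splitting. Thus $T\in\T_\I$ and
  $T\leq_n T_n$ for all $n$.
\end{proof}

\end{document}
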